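\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Note}[Proposition]{Note}
\newtheorem{Definition}[Proposition]{Definition}

\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\cF{\mathcal{F}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{A Short Proof of the Optimality Theorem\\
for Analytic Continuation of Taylor Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the reconstruction of an analytic function on a Riemann surface
from finitely many Maclaurin coefficients. The optimality theorem of Costin and
Dunne compares the truncated expansion in the uniformizing variable with every
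other approximant, for three measures of error. We give a shorter proof, which
also yields sharper conclusions. The uniform and weighted errors lie between
the largest term and the sum of one explicit series. The worst relative error
is found exactly, as the maximum modulus of a linear function on a disk.

The original statement needs two corrections, a nondegeneracy hypothesis and a
change in the range of one infimum. We prove that both are necessary.

\medskip
\noindent{\bf MSC} codes: 30B10, 30B40, 41A25
\end{abstract}

\section{Introduction}
\label{sec:intro}

A perturbative calculation usually produces only the first $n$ Maclaurin
coefficients of a function $F$, while its Riemann surface $\Omega$ and its
growth may be known for other reasons. Costin and Dunne \cite{CD} asked how
accurately these data determine $F$ at a point of $\Omega$. Their answer is the
{\em optimality theorem} \cite[Theorem 8]{CD}: one should re-expand in the
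variable that uniformizes $\Omega$, and keep $n$ terms. The theorem has three
parts, concerning bounded functions, relative errors, and functions of
prescribed growth. It is described again in \cite{CD2,Dunne}, but we know of no
proof other than the original one.

Conformal re-expansion is much older. For plane domains, Ciulli and Fischer
\cite{CiF} showed that, among conformal variables, the one that maps the whole
domain onto a disk gives the best asymptotic rate; see also \cite{CaF}.
Comparison with {\em all} approximants is the subject of the theory of optimal
recovery \cite{Osipenko,MR}.

The present paper contains:
\begin{itemize}
\item[--] One argument for the first and third parts. It estimates the omitted
terms one at a time, and needs no integral formula for the remainder.

\item[--] An exact formula for the second part. One substitution replaces the
longest step of the original proof. The largeness assumption on $n$ disappears,
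and so does the loss factor $1+2\epsilon$ when the tolerance $\epsilon$ is at
most $1$.

\item[--] Two corrections to the statement. The second part fails at the origin
and at zeros of the approximant (Note \ref{N:degenerate}). The weighted lower
bound is stated in \cite{CD} with an infimum over a smaller interval than in its
proof. With the smaller interval it is false for some weights. We prove it with
the full interval for all weights, and with the smaller one for all large $n$,
as well as for all $n$ when the weight is algebraic or exponential
(Proposition \ref{P:range}).
\end{itemize}

{\em Overview of the paper.} Theorem \ref{T1} and its complete proof are in
\S\ref{sec:optimal}. The only tools from function theory are the Taylor
expansion in a disk and Cauchy's inequality for its coefficients. The question
of the interval is treated in \S\ref{sec:range}, on which Theorem \ref{T1} does
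not depend. In \S\ref{sec:compare} we compare the proof with earlier arguments.

\subsection{Settings and Notations}
\label{sec:settings}

Throughout, $\DD$ is the open unit disk and $\Omega$ is a Riemann surface
conformally equivalent to $\DD$. The point of expansion is called $0$, and
$\omega$ is a local coordinate centered there. We fix a biholomorphic map
$\psi:\Omega\to\DD$ with $\psi(0)=0$, and put $\phi=\psi^{-1}$. For a germ $h$
at $0$, the Maclaurin polynomial of degree less than $n$ is written $(h)_n$.

\begin{Definition}
The data are an integer $n\ge1$, a polynomial $P_n$ of degree less than $n$, and
a {\em weight}, that is, a bounded function $W:[0,1)\to(0,\infty)$. We set
\[
\|F\|_W=\sup_{\omega\in\Omega}|F(\omega)|\,W(|\psi(\omega)|),
\]
\[
\cF_W=\{F\text{ analytic on }\Omega:\ \|F\|_W<\infty,\ \
F-P_n=O(\omega^n)\text{ at }0\}.
\]
Thus $\cF_1$ consists of the bounded functions that fit $P_n$. The approximant
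of \cite{CD} is $\hat R_n=(P_n\circ\phi)_n\circ\psi$. For a given point
$\omega_0\in\Omega$ we abbreviate
\[
\hat R=\hat R_n(\omega_0),\qquad t=|\psi(\omega_0)|.
\]
\end{Definition}

\section{Optimal Reconstruction}
\label{sec:optimal}

All members of $\cF_W$ have the same data, so any method of reconstruction
assigns to them the same value $R\in\CC$ at $\omega_0$. We compare its error
with the sizes of the individual powers of $\psi$.

\begin{Definition}
The worst-case error of $R$, and the normalized size of $\psi^k$ at $\omega_0$
for $k\ge1$, are
\begin{equation}
\label{eq:defE}
E(R)=\sup_{F\in\cF_W,\ F\not\equiv0}\frac{|F(\omega_0)-R|}{\|F\|_W},
\qquad
e_k=\frac{t^k}{\|\psi^k\|_W}=\inf_{0<r<1}\frac{t^k}{W(r)\,r^k}.
\end{equation}
\end{Definition}

A bound $E(R)\ge L$ means that for each $\delta>0$ some nonzero
$F_\delta\in\cF_W$ satisfies
$|F_\delta(\omega_0)-R|\ge(1-\delta)L\|F_\delta\|_W$. This is how the lower
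bounds are phrased in \cite{CD}.

\subsection{The Optimality Theorem and Its Proof}

\begin{Theorem}[{\bf The optimality theorem}]
\label{T1}
Let $\omega_0\in\Omega$ and $R\in\CC$.
\begin{enumerate}
\item If $W=1$, then
\begin{equation}
\label{eq:bounded}
E(\hat R)\le\frac{t^n}{1-t}\qquad\text{and}\qquad E(R)\ge t^n.
\end{equation}

\item Suppose $\omega_0\ne0$ and $\hat R\ne0$. For $\epsilon>0$, let
$\cF^{\epsilon}$ be the set of $F\in\cF_1$ with
$|F(\omega_0)-\hat R|\le\epsilon|F(\omega_0)|$; this forces
$F(\omega_0)\ne0$. Then
\begin{equation}
\label{eq:relative}
\sup_{F\in\cF^\epsilon}\frac{|F(\omega_0)-R|}{|F(\omega_0)|}
=\left|1-\frac{R}{\hat R}\right|+\epsilon\left|\frac{R}{\hat R}\right|
\ \ge\ \min(1,\epsilon).
\end{equation}
In particular, the supremum equals $\epsilon$ for $R=\hat R$, and for every $R$
there is an $F\in\cF^\epsilon$ with
\begin{equation}
\label{eq:relative2}
\frac{|F(\omega_0)-R|}{|F(\omega_0)|}>\frac{\epsilon}{1+2\epsilon}
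\ge\frac{1}{1+2\epsilon}\,\frac{|F(\omega_0)-\hat R|}{|F(\omega_0)|}.
\end{equation}

\item For every weight $W$,
\begin{align}
\label{eq:upper}
E(\hat R)&\le\sum_{k\ge n}e_k
\le t^n\inf_{t<r<1}\frac{1}{W(r)\,r^{n-1}(r-t)},\\
\label{eq:lower}
E(R)&\ge\sup_{k\ge n}e_k
\ge t^n\inf_{0<r<1}\frac{1}{W(r)\,r^{n}}.
\end{align}
\end{enumerate}
\end{Theorem}

\begin{proof}
Expanding $F\circ\phi$ in $\DD$, write $F=\sum_{k\ge0}a_k\psi^k$ on $\Omega$.
Since $\psi$ has a simple zero at $0$, the condition $F-P_n=O(\omega^n)$ says
exactly that the terms with $k<n$ add up to $\hat R_n$.

{\em Parts 3 and 1.} Cauchy's inequality gives $|a_k|\,r^kW(r)\le\|F\|_W$ for
all $r\in(0,1)$, hence $|a_k|\,t^k\le e_k\|F\|_W$. Summing over $k\ge n$, and
then using $e_k\le(t/r)^k/W(r)$, we get \eqref{eq:upper}.

Next, let $g\not\equiv0$ be analytic on $\Omega$, with $g=O(\omega^n)$ and
$\|g\|_W<\infty$. Then $\hat R_n+\lambda g\in\cF_W$ for all $\lambda\in\CC$, so
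\begin{equation}
\label{eq:test}
E(R)\ge\lim_{\lambda\to\infty}
\frac{|\hat R-R+\lambda g(\omega_0)|}{\|\hat R_n+\lambda g\|_W}
=\frac{|g(\omega_0)|}{\|g\|_W}.
\end{equation}
The choice $g=\psi^k$ gives \eqref{eq:lower}, whose last member is $e_n$. For
$W=1$ we have $e_k=t^k$, which gives \eqref{eq:bounded}.

{\em Part 2.} The values of $\hat R_n+\lambda\psi^n$ at $\omega_0\neq 0$ fill
$\CC$. Hence, as $F$ runs through $\cF^\epsilon$, the number
$u=\hat R/F(\omega_0)$ runs through all nonzero points of the disk
$|u-1|\le\epsilon$. With $c=R/\hat R$, the relative error of $R$ is $|1-cu|$,
and its supremum on this set is $|1-c|+\epsilon|c|$. Since $|1-c|+|c|\ge1$, the
supremum is at least $\min(1,\epsilon)$, which exceeds $\epsilon/(1+2\epsilon)$.
\end{proof}

\begin{Note}[Uniqueness]
The supremum in \eqref{eq:relative} is at least $\epsilon+(1-\epsilon)|1-c|$.
So for $\epsilon<1$, and for every $n$, $\hat R$ is the {\bf unique} minimizer
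of the worst relative error on $\cF^\epsilon$.
\end{Note}

\begin{Note}[The excluded points]
\label{N:degenerate}
The hypotheses $\omega_0\ne0$ and $\hat R\ne0$ are not written in \cite{CD}, but
they are needed. The relative error of $\hat R$, when defined, is identically
$0$ if $\omega_0=0$ and identically $1$ if $\hat R=0$. Its supremum is then not
$\epsilon$, apart from the coincidence $\epsilon=1$ in the second case.

The comparison of relative errors in \cite[(10)]{CD} is the non-strict
inequality between the outer members of \eqref{eq:relative2}, weakened by a
factor $1-\delta$. It remains true at the excluded points whenever
$\cF^\epsilon$ is nonempty. If $\omega_0=0$, its right side vanishes. If
$\omega_0\ne0$ and $\hat R=0$, take $F=\hat R_n+\lambda\psi^n$; the left side
tends to $1$ as $\lambda\to\infty$.
\end{Note}

\begin{Note}[Unbounded weights]
The standing convention in \cite[\S2]{CD} is $W\le1$. Part 3 in fact holds for
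any positive $W$, as long as $\cF_W$ contains some $F_0\not\equiv0$. The proof
of \eqref{eq:upper} is unchanged. In \eqref{eq:test} use $F_0+\lambda g$, and
observe that $e_k=0$ when $\|\psi^k\|_W=\infty$.
\end{Note}

\section{The Range of the Infimum in the Weighted Lower Bound}
\label{sec:range}

The proof in \cite{CD} arrives at $E(R)\ge e_n$, which is contained in
\eqref{eq:lower}. The statement \cite[(12)]{CD} reads instead
\begin{equation}
\label{eq:printed}
E(R)\ge L:=t^n\inf_{t<r<1}\frac{1}{W(r)\,r^n}\qquad\text{for all }R\in\CC.
\end{equation}
This is trivial for $t=0$, so we assume $t>0$.

\begin{Proposition}
\label{P:range}
\leavevmode
\begin{enumerate}
\item For every $n$ there is a continuous nonincreasing weight $W\le1$ for which
\eqref{eq:printed} fails at $t=1/2$, whatever $P_n$ is.

\item For given $W$ and $t$, \eqref{eq:printed} holds for all large $n$.

\item Let $W=e^{-U}$, where $U$ is analytic in $\DD$ with nonnegative Maclaurin
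coefficients. Then \eqref{eq:printed} holds for all $n$ and $t$. This covers
$W=(1-r)^\alpha$ and $W=\exp(-\alpha(1-r)^{-\beta})$ with $\alpha,\beta>0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Let $W=1$ on $[0,\frac14]$, let $W=4^{-n-2}$ on $[\frac12,1)$, and
interpolate linearly in between. Then $L=16\cdot2^n$. Taking $r=\frac14$ and
$r\to1$ in \eqref{eq:defE} gives $e_k\le\min(2^k,2^{2n+4-k})$. By
\eqref{eq:upper},
\[
E(\hat R)\le\sum_{k=n}^{n+2}2^k+\sum_{k>n+2}2^{2n+4-k}=11\cdot2^n<L.
\]

2. Fix $s\in(t,1)$. For large $n$ we have $t^n\sup W\le s^nW(s)$. The radii
$r\le t$ then do not affect the supremum of $r^nW(r)$, so $L=e_n$.

3. The function $rU'(r)$ is nondecreasing on $[0,1)$. If $tU'(t)\le n$, the
continuous function $r^nW(r)$ is nondecreasing on $[0,t]$, and again $L=e_n$.
Otherwise put $\kappa=n/(tU'(t))\in(0,1)$ and
\[
g=\psi^n\exp\Big((1-\kappa)\,U\big(t\psi/\psi(\omega_0)\big)\Big).
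\]
Where $|\psi|=r$ we have $|g|\,W(r)\le r^ne^{-\kappa U(r)}$, with equality at
$\omega_0$. The logarithmic derivative of the right side is
$(n-\kappa rU'(r))/r$, so the right side is largest at $r=t$. Hence
$\|g\|_W=|g(\omega_0)|\,W(t)$, and \eqref{eq:test} gives $E(R)\ge1/W(t)$.
Letting $r\downarrow t$ in the definition of $L$ shows that $1/W(t)\ge L$.
\end{proof}

\begin{Note}[No valid lower bound is lost]
Every lower bound for $E(R)$ that is independent of $R$ follows from
\eqref{eq:test}. This is the standard duality of optimal recovery, which goes
back to Smolyak; see \cite{Osipenko,MR}. Indeed, let $\Delta\le1/W(t)$ be the
supremum over $g$ of the right side of \eqref{eq:test}. By the Hahn--Banach
theorem, $g\mapsto g(\omega_0)$ extends to a functional $\Lambda$ of norm
$\Delta$ on all analytic functions of finite norm. For
$R_*=\hat R-\Lambda(\hat R_n)$ and $F\in\cF_W$ we have
$F(\omega_0)-R_*=\Lambda(F)$. Thus $\min_RE(R)=\Delta$, and
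\eqref{eq:printed} is true precisely when \eqref{eq:test} yields it.
\end{Note}

\section{Comparison to Existing Arguments}
\label{sec:compare}

The proof in \cite{CD} is itself elementary. We have kept its passage to the
disk and its limit $\lambda\to\infty$: the case $g=\psi^n$ of \eqref{eq:test} is
due to Costin and Dunne. The savings are in the other two steps.

\begin{enumerate}
\item For the upper bounds, \cite{CD} writes the remainder as a contour integral
and estimates it in the bounded case and again in the weighted case. Here
Cauchy's inequality is used once. Each coefficient gets its own best radius, so
the same numbers $e_k$ govern both the upper and the lower bound. Comparing a
power series with its largest term is a classical device; for its use with
radial weights see \cite{AD}.

\item For relative errors, \cite{CD} constructs one test function to attain
$\epsilon$, and then a circle of further test functions with a different
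amplitude. The circle is placed in the class for small $\epsilon$, a phase is
chosen depending on $R$, and a chain of estimates leads to
$\epsilon/(1+2\epsilon)$. In the variable $u=\hat R/F(\omega_0)$ the class is a
disk and the error is the modulus of a linear function. None of those
constructions is needed, and the result is an identity valid for every
$\epsilon>0$.
\end{enumerate}

\end{document}
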